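# Convex Predicate Team Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anttila and Knudstorp proved that three propositional team logics express exactly the convex team properties. They asked for predicate team logics matching the convex, and the convex union-closed, fragments of first-order, existential second-order and second-order logic. We give a logic for each of these six fragments, and for the two corresponding fragments of every level $\Sigma^1_n$. For the convex second-order fragments, adding quantifiers to their own logics suffices.

We then pass from formulas to contexts and prove *functional completeness*: on nonempty teams, every second-order definable operator that preserves convexity is uniformly definable in one fixed convex logic. There is a similar result for existential second-order logic. The propositional analogue fails, which answers another of their questions.

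*Keywords:* team semantics, convexity, expressive completeness, dependence logic, inquisitive logic, uniform definability.

## 1 Introduction

In *team semantics* [9, 16], a formula is true or false of a set of assignments, called a *team*. A team over $k$ variables is in effect a $k$-ary relation. The expressive power of a team logic can therefore be compared with that of a classical logic with one extra relation symbol.

The known comparisons are organized by *closure properties*. On nonempty teams, dependence logic expresses exactly the downward-closed properties definable in existential second-order logic (ESO) [12], and independence logic expresses all ESO properties [6]. There are team logics for the union-closed part of ESO [10], and for first-order logic (FO) and its downward-closed part [13]. Dependence logic with intuitionistic implication reaches full second-order logic (SO) [17].

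Anttila and Knudstorp [2] added *convexity* to this list. A property is convex if it holds of every team lying between two teams of which it holds. Such a property can bound a team from both sides, as does "being the graph of a total function". The main theorem of [2] says that each of three propositional logics expresses exactly the convex properties, and a companion theorem treats convex union-closed properties. Problem 2 of [2] asks for natural predicate logics that do the same within FO, ESO and SO.

The propositional proofs list the finitely many teams in a property, which cannot be done over arbitrary structures. Nor is it enough to add the usual quantifiers of dependence logic. The convex logics of [2] impose lower bounds only through the *might* operator $\blacklozenge$, and we show that it would then never demand more than a bounded number of assignments.

In the first part of the paper, we show that the missing ingredient is the quantifier $\forall^1$, which gives a variable a constant value. Together with $\forall$ and $\blacklozenge$, it simulates existential quantification over relations. This turns the logics of [2] into complete logics for convex ESO and convex SO. The first-order case needs a different connective, the convex hull of Boolean negation, and a different proof.

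In the second part, we extend first-order logic with the nonemptiness atom to logics for the convex union-closed properties. The two parts together solve Problem 2 in full:

| Level | Convex | Convex and union closed |
|---|---|---|
| FO | $\mathrm{CE}$ (Theorem 2.15) | $\mathrm U_0$ (Theorem 3.6) |
| ESO | $\mathrm{CD}$ (Theorem 2.11) | $\mathrm U_1$ (Theorem 3.6) |
| $\Sigma^1_n$ | $\mathrm{CD}_n$ (Theorem 2.11) | $\mathrm U_n$ (Theorem 3.6) |
| SO | $\mathrm{CI}$ (Theorem 2.11) | $\mathrm U_\omega$ (Theorem 3.6) |

In the third part, we characterize the operators definable by *contexts*, that is, by formulas with holes. This answers Problem 3 of [2] for two predicate logics, and expressive completeness is the special case with no holes. We also answer Problem 4 of [2], negatively.

Several ideas come from earlier work. Splitting a convex property into two monotone halves is the strategy of [2]. Coding functions by subteams goes back to [12, 17], and it is combined with totality conditions by Kontinen and Ciardelli [11] and by Engström and Kontinen [5]. The latter encode every SO sentence by a formula of a non-convex logic evaluated on the full team. Kontinen and Yang [13] apply Lyndon's theorem to downward-closed properties, and the maximal-team argument of Section 3 follows Galliani [7].

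Tritschler [15] has also treated the convex fragment of ESO, in a talk on team logics with function atoms. We have not been able to consult that work in full, and we claim no priority for the mere existence of a logic for that fragment. We know of no earlier logic for the other five.

Section 2 treats convex properties, Section 3 convex union-closed properties, and Section 4 contexts. Section 5 lists open problems. As in Problem 2, completeness is first stated for nonempty teams. Appendix A removes this restriction.

## 2 Convex Properties

We define the logics and establish their upper bounds, and then prove completeness at the second-order and first-order levels.

### 2.1 Preliminaries: Logics and Languages

Fix a vocabulary $\tau$. As is customary in team semantics, structures have at least two elements. A *team* of $M$ with finite domain $V$ is a subset $X$ of the *full team* $M^V$. Its subteams and superteams have the same domain. We write
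$$X(\bar x)=\{s(\bar x): s\in X\},\qquad X[a/x]=\{s[a/x]:s\in X\},\qquad X[M/x]=\bigcup_{a\in M}X[a/x].$$
In the grammars, $\alpha$ ranges over quantifier-free classical formulas, including $\top$ and $\bot$.

**Definition 2.1 (Syntax).** The logics CE, CD and CI are given by
$$\begin{aligned}
(\mathrm{CE})\quad&\phi::=\alpha\mid\phi\wedge\phi\mid{\sim_C}\phi\mid\forall^1x\,\phi\\
(\mathrm{CD})\quad&\phi::=\alpha\mid\mathrm{dep}(\bar y;\bar z)\mid\phi\wedge\phi\mid\phi\mathbin{\dot\vee}\phi\mid\blacklozenge\phi\mid\dot\exists x\,\phi\mid\forall x\,\phi\mid\forall^1x\,\phi\\
(\mathrm{CI})\quad&\phi::=\alpha\mid\phi\wedge\phi\mid\phi\to\phi\mid\blacklozenge\phi\mid\forall x\,\phi\mid\forall^1x\,\phi.
\end{aligned}$$
Put $\mathrm{CD}_1=\mathrm{CD}$. Let $\mathrm{CD}_{n+1}$ be CD with the formulas $\phi\to\bot$, for $\phi\in\mathrm{CD}_n$, as further primitives.

**Definition 2.2 (Semantics).** Conjunction has its usual clause. The other clauses, including some needed later, are as follows.

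- $X\models\alpha$ iff every $s\in X$ satisfies $\alpha$.
- $X\models\mathrm{dep}(\bar y;\bar z)$ iff members of $X$ that agree on $\bar y$ agree on $\bar z$.
- $X\models\blacklozenge\phi$ iff some nonempty subteam of $X$ satisfies $\phi$.
- $X\models\phi\to\psi$ iff every subteam of $X$ that satisfies $\phi$ satisfies $\psi$.
- $X\models\phi\vee\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$.
- $X\models\phi\sqcup\psi$ iff $X\models\phi$ or $X\models\psi$.
- $X\models\exists x\,\phi$ iff $\{s[a/x]:s\in X,\ a\in F(s)\}\models\phi$ for some $F:X\to\wp(M)\setminus\{\emptyset\}$.
- $X\models\forall x\,\phi$ iff $X[M/x]\models\phi$.
- $X\models\forall^1x\,\phi$ iff $X[a/x]\models\phi$ for all $a\in M$. For $\exists^1$, replace "all" by "some".
- $X\models{\sim_C}\phi$ iff there are $Y\subseteq X\subseteq Z$ with $Y\not\models\phi$ and $Z\not\models\phi$.

The dotted operators are downward closures: $X$ satisfies $\phi\mathbin{\dot\vee}\psi$, $\phi\mathbin{\dot\sqcup}\psi$ or $\dot\exists x\,\phi$ iff some superteam of $X$ satisfies the undotted formula.

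Here $\dot\vee$ and $\dot\sqcup$ are the *ideal disjunction* and the *downjunction* of [2]. Thus CD is the convex dependence logic of [2] with quantifiers added, and CI is their $\mathrm{PL}_\to(\blacklozenge)$ with quantifiers added. The quantifier $\dot\exists$ is not needed in our proofs. We include it so that dependence logic translates into CD by dotting $\vee$ and $\exists$. The connective $\sim_C$ is the convex hull of Boolean negation, in the way that $\vee_C$ in [2] is the convex hull of $\vee$.

We use dependence atoms freely in CI, since
$$\mathrm{dep}(\bar y;\bar z)\equiv\forall^1\bar u\,\forall^1\bar v\,\big((\blacklozenge(\bar y=\bar u\wedge\bar z=\bar v)\wedge\blacklozenge(\bar y=\bar u\wedge\bar z\neq\bar v))\to\bot\big).$$

### 2.2 Preliminaries: Closure Properties and Expressive Completeness

**Fact 2.3 (Locality).** Whether $X\models\phi$ depends only on the restriction of $X$ to the free variables of $\phi$.

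*Proof.* Restriction commutes with unions and preserves emptiness and nonemptiness. The subteams and superteams of a restriction of $X$ are exactly the restrictions of the subteams and superteams of $X$. With these observations the usual induction [6] goes through. ∎

A $k$-ary *property* $\mathcal P$ assigns to each structure $M$ a family $\mathcal P_M\subseteq\wp(M^k)$. A formula $\phi(\bar x)$ *expresses* the property $\|\phi\|_M=\{X(\bar x):X\models\phi\}$. A classical sentence $\Phi(R)$ *defines* the property $\{A:(M,A)\models\Phi\}$.

A property is *convex* if $A\subseteq B\subseteq C$ and $A,C\in\mathcal P_M$ imply $B\in\mathcal P_M$. It is *union closed* if each $\mathcal P_M$ is closed under unions of nonempty subfamilies. It is *flat* if each $\mathcal P_M$ is a power set. We apply these terms, and upward and downward closure, to formulas as well.

**Proposition 2.4.** All formulas of CE, $\mathrm{CD}_n$ and CI are convex, also when $\dot\sqcup$ is added.

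*Proof.* The primitives, implications and dotted formulas are downward closed. The formula $\blacklozenge\phi$ is upward closed, and ${\sim_C}\phi$ expresses a convex hull. Intersections of convex families are convex, and the maps $X\mapsto X[M/x]$ and $X\mapsto X[a/x]$ preserve inclusion. This covers $\wedge$, $\forall$ and $\forall^1$. ∎

If a convex $\phi$ is true in $X$, then it fails in some subteam of $X$ iff it fails in $\emptyset$. Likewise, it fails in some superteam iff it fails in the full team. So for convex $\phi$,
$$X\models{\sim_C}\phi\iff X\not\models\phi\ \text{ or }\ (\emptyset\not\models\phi\text{ and }M^V\not\models\phi).\tag{1}$$
In particular, $\sim_C$ acts as Boolean negation on upward-closed and on downward-closed formulas.

Let $\Sigma^1_0=\mathrm{FO}$, let $\Sigma^1_{n+1}$ consist of the formulas $\exists\bar S\,\neg\Psi$ with $\Psi\in\Sigma^1_n$, and let $\Sigma^1_\omega=\mathrm{SO}$. Thus $\Sigma^1_1=\mathrm{ESO}$. We use two standard facts, which hold up to equivalence and given the axiom of choice. For $n\geq1$, the class $\Sigma^1_n$ is closed under $\wedge$, $\vee$, first-order quantifiers and existential relation quantifiers. Every SO formula lies in $\Sigma^1_n$ for some finite $n$.

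**Definition 2.5 (Expressive completeness).** A logic is *expressively complete* for a class $\mathbb P$ of properties if each of its formulas expresses a member of $\mathbb P$, and each member of $\mathbb P$ agrees on nonempty teams with the property expressed by some formula. We write $\mathbb C(\mathcal L)$ for the convex properties definable in $\mathcal L$, and $\mathbb{CU}(\mathcal L)$ for those that are also union closed.

**Proposition 2.6.** Formulas of CE, $\mathrm{CD}_n$ and CI express properties definable in FO, $\Sigma^1_n$ and SO, respectively.

*Proof.* We transcribe the semantic clauses, by induction. The primitives of CD are first-order. The teams $X[M/x]$ and $X[a/x]$ are first-order definable from $X$ and $a$, so $\forall$ and $\forall^1$ cost only first-order quantifiers. The operator $\blacklozenge$ and the dotted operators add existential relation quantifiers. The clause for $\to$ is second-order. The formula $\phi\to\bot$ is the Boolean negation of $\blacklozenge\phi$, so it raises the level by at most one. For $\sim_C$, use (1). ∎

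Before turning to completeness, we show that $\forall^1$ cannot be omitted.

**Proposition 2.7.** Let $\phi$ be built from classical formulas and dependence atoms by $\wedge,\dot\vee,\dot\sqcup,\to,\blacklozenge,\dot\exists,\forall$. There is an $m$ such that every team satisfying $\phi$ has a subteam of size at most $m$ satisfying $\phi$. Hence no such formula expresses $X(x)=M$, even on nonempty teams.

*Proof.* We use induction, together with the convexity of all these formulas. For downward-closed formulas take $m=0$. For a conjunction, the union of the two small witnesses is a witness. For $\blacklozenge\psi$, take a nonempty subteam $Y\models\psi$ and add one member of $Y$ to a small witness inside $Y$. For $\forall x\,\psi$, a witness $Y\subseteq X[M/x]$ satisfies $Y\subseteq X_0[M/x]\subseteq X[M/x]$ for some $X_0\subseteq X$ with $|X_0|\leq|Y|$.

For the last claim, take $|M|>m+1$. If the full team satisfies $\phi(x)$, then by convexity so does a nonempty team of size at most $m+1$. ∎

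### 2.3 Second-Order Properties

We store assignments to second-order variables inside teams. To each $k$-ary relation variable $S$ attach fresh individual variables $\bar w_S=\bar y_Sz_Sz'_S$, where $\bar y_S$ has length $k$. For a finite set $E$ of individual variables $u$ and relation variables $S$, put
$$\mathrm{tot}_E:=\blacklozenge\top\wedge\bigwedge_{S\in E}\forall^1\bar v\,\blacklozenge(\bar y_S=\bar v),$$
$$\mathrm{code}_E:=\mathrm{tot}_E\wedge\bigwedge_{u\in E}\mathrm{dep}(;u)\wedge\bigwedge_{S\in E}\mathrm{dep}(\bar y_S;z_Sz'_S).$$
So $\mathrm{tot}_E$ says that the team is nonempty and that each $\bar y_S$ takes every value.

A team $Y\models\mathrm{code}_E$ *codes* the assignment $g$ in which $g(u)$ is the constant value of $u$ and
$$g(S)=\{s(\bar y_S):s\in Y,\ s(z_S)=s(z'_S)\}.$$
Two observations are immediate for such a team $Y$.

- **(C1)** Every tuple $\bar a$ equals $s(\bar y_S)$ for some $s\in Y$. Every such $s$ satisfies $z_S=z'_S$ iff $\bar a\in g(S)$.
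- **(C2)** Every subteam of $Y$ that satisfies $\mathrm{tot}_E$ codes $g$, and so does every superteam that satisfies $\mathrm{code}_E$.

A *marker* for $A\subseteq M^k$ is a map $h:M^k\to M^2$ such that the two components of $h(\bar a)$ are equal iff $\bar a\in A$. Markers exist because $|M|\geq2$.

Call a second-order formula *reduced* if it is built from clauses (disjunctions of literals) by $\wedge$, $\neg$, $\forall u$, $\exists u$ and $\exists S$. Its *depth* is the maximal nesting of $\neg$ outside clauses. Putting the first-order part in prenex conjunctive form shows that, for $n\geq1$, every $\Sigma^1_n$ formula is equivalent to a reduced formula of depth at most $n-1$.

Let $\Phi$ be reduced, with its free variables in $E$ and its bound variables distinct and outside $E$. For a literal $\lambda$, define $\lambda'$ by
$$(S\bar t)':=(\bar y_S=\bar t\wedge z_S=z'_S),\qquad(\neg S\bar t)':=(\bar y_S=\bar t\wedge z_S\neq z'_S),$$
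and $\lambda':=\lambda$ for $\tau$-literals. Now define
$$\begin{aligned}
(\lambda_1\vee\dots\vee\lambda_m)^E&:=\blacklozenge(\lambda_1'\vee\dots\vee\lambda_m'),\\
(\Phi\wedge\Psi)^E&:=\Phi^E\wedge\Psi^E,\\
(\forall u\,\Phi)^E&:=\forall^1u\,\Phi^{E+u},\\
(\exists u\,\Phi)^E&:=\forall u\,\blacklozenge\big(\mathrm{dep}(;u)\wedge\mathrm{tot}_{E+u}\wedge\Phi^{E+u}\big),\\
(\exists S\,\Phi)^E&:=\forall\bar w_S\,\blacklozenge\big(\mathrm{dep}(\bar y_S;z_Sz'_S)\wedge\mathrm{tot}_{E+S}\wedge\Phi^{E+S}\big),\\
(\neg\Phi)^E&:=(\mathrm{tot}_E\wedge\Phi^E)\to\bot.
\end{aligned}$$
The formula $\Phi^E$ belongs to CI. It belongs to $\mathrm{CD}_n$ if $\Phi$ has depth at most $n-1$.

**Lemma 2.8.** If $Y$ codes $g$, then $Y\models\Phi^E$ iff $M,g\models\Phi$.

*Proof.* By induction on $\Phi$. The terms in a clause have their $g$-values throughout $Y$. By (C1), a literal $\lambda$ is true under $g$ iff $\lambda'$ holds at some $s\in Y$. This settles clauses.

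Conjunction is immediate, and so is $\forall u$, because $Y[a/u]$ codes $g[a/u]$. For $\exists u$, a subteam of $Y[M/u]$ satisfying $\mathrm{dep}(;u)\wedge\mathrm{tot}_{E+u}$ codes some $g[a/u]$. Each $g[a/u]$ arises in this way, from $Y[a/u]$.

For $\exists S$, let $Z\subseteq Y[M/\bar w_S]$ satisfy $\mathrm{dep}(\bar y_S;z_Sz'_S)\wedge\mathrm{tot}_{E+S}$. Every member of $Z$ agrees outside $\bar w_S$ with a member of $Y$. So $Z\models\mathrm{code}_{E+S}$, and by (C1), $Z$ codes $g[A/S]$ for some $A$. Conversely, given $A$ with marker $h$, the subteam
$$\{s[\bar a\,h(\bar a)/\bar w_S]:s\in Y,\ \bar a\in M^k\}$$
codes $g[A/S]$. The induction hypothesis now gives the claim.

Finally, $Y\models(\neg\Phi)^E$ iff no subteam satisfies $\mathrm{tot}_E\wedge\Phi^E$. By (C2), all subteams satisfying $\mathrm{tot}_E$ code $g$, and $Y$ is one of them. So this holds iff $M,g\not\models\Phi$. ∎

Now let $\Phi(R)$ be a sentence with $R$ of arity $k$, taken in reduced form. Regard $R$ as a relation variable, let $E=\{R\}$, and drop subscripts, so that $\bar w=\bar yzz'$. For a fresh $k$-tuple $\bar x$, put $\mathrm{link}:=(z\neq z'\vee\bar y=\bar x)$ and
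$$\begin{aligned}
\mathrm{up}_\Phi(\bar x)&:=\forall\bar w\,\blacklozenge\big(\mathrm{dep}(\bar y;zz')\wedge\mathrm{tot}\wedge\mathrm{link}\wedge\Phi^E\big),\\
\mathrm{down}_\Phi(\bar x)&:=\forall\bar y\,\forall^1z\,\forall^1z'\big((z\neq z'\vee\bar y\neq\bar x)\mathbin{\dot\vee}(\mathrm{code}\wedge\Phi^E)\big).
\end{aligned}$$
These take over the roles of the $U$- and $D$-schemas of [2].

**Lemma 2.9.** $X\models\mathrm{up}_\Phi$ iff $X\neq\emptyset$ and $\Phi(A)$ holds for some $A\subseteq X(\bar x)$.

*Proof.* The formula fails in the empty team. For $X\neq\emptyset$, by Lemma 2.8 it suffices to show the following.

> (†) The relations coded by those subteams of $X[M/\bar w]$ that satisfy $\mathrm{code}\wedge\mathrm{link}$ are exactly the subsets of $X(\bar x)$.

Suppose such a subteam codes $A$, and let $\bar a\in A$. Some member $s$ has $s(\bar y)=\bar a$ and $s(z)=s(z')$. Then $\mathrm{link}$ gives $\bar a=s(\bar x)\in X(\bar x)$.

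Conversely, let $A\subseteq X(\bar x)$ have marker $h$. Take all assignments $s[\bar a\,h(\bar a)/\bar w]$ such that $s\in X$, and either $\bar a\notin A$ or $s(\bar x)=\bar a$. Every $\bar a$ occurs, so this team codes $A$, and it satisfies $\mathrm{link}$. ∎

**Lemma 2.10.** $X\models\mathrm{down}_\Phi$ iff $\Phi(A)$ holds for some $A\supseteq X(\bar x)$.

*Proof.* $\Longrightarrow$: Fix $c\in M$. Then $X[M/\bar y][c/z][c/z']\subseteq Y_1\cup Y_2$, where $Y_1$ satisfies the left disjunct and $Y_2$ codes some $A$ with $\Phi(A)$. For $s\in X$, the assignment $s[s(\bar x)cc/\bar w]$ cannot lie in $Y_1$. It therefore lies in $Y_2$, and $s(\bar x)\in A$.

$\Longleftarrow$: Let $c,c'\in M$, and choose a marker $h$ for $A$ with value $(c,c)$ on $A$. Let $Y_1$ consist of all assignments satisfying the left disjunct, and $Y_2$ of all assignments $s$ with $s(zz')=h(s(\bar y))$. Then $Y_2$ codes $A$, so it satisfies the right disjunct. If $s\in X[M/\bar y][c/z][c'/z']$ is not in $Y_1$, then $c=c'$ and $s(\bar y)=s(\bar x)\in A$. Hence $s\in Y_2$. ∎

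**Theorem 2.11.** For every finite $n\geq1$, the logic $\mathrm{CD}_n$ is expressively complete for $\mathbb C(\Sigma^1_n)$. In particular, CD is expressively complete for $\mathbb C(\mathrm{ESO})$. The logic CI is expressively complete for $\mathbb C(\mathrm{SO})$.

*Proof.* The upper bounds are Propositions 2.4 and 2.6. Let $\Phi\in\Sigma^1_n$ define a convex property $\mathcal P$. By Lemmas 2.9 and 2.10, a nonempty $X$ satisfies the $\mathrm{CD}_n$-formula $\mathrm{up}_\Phi\wedge\mathrm{down}_\Phi$ iff $X(\bar x)$ lies between two members of $\mathcal P_M$. By convexity, this holds iff $X(\bar x)\in\mathcal P_M$.

For CI, put $\Psi(R):=\neg\exists T(R\subseteq T\wedge\Phi(T))$. By Lemma 2.9, a nonempty $X$ satisfies $\mathrm{up}_\Psi\to\bot$ iff no subset of $X(\bar x)$ satisfies $\Psi$. This holds iff $X(\bar x)$ is included in a member of $\mathcal P_M$. So $\mathrm{up}_\Phi\wedge(\mathrm{up}_\Psi\to\bot)$ is the required formula. ∎

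The theorem also holds for CI with $\dot\sqcup$, which corresponds to the third logic of [2]. The proof treats one structure at a time, so it applies over any class of structures, including the finite ones.

The same coding determines the power of a downward-closed relative of CI. The inquisitive logic $\mathsf{InqBT}+[x]$ is built from atoms and $\bot$ by $\wedge,\sqcup,\to,\forall^1,\exists^1,\forall$. Kontinen and Ciardelli [11] showed that it defines finiteness.

**Proposition 2.12.** $\mathsf{InqBT}+[x]$ is expressively complete for the downward-closed SO properties.

*Proof.* Its formulas are downward closed, and it defines dependence atoms and quantifier-free classical formulas [11]. The upper bound follows as in Proposition 2.6.

The formula $\mathrm{gap}_E:=\bot\sqcup\bigsqcup_{S\in E}\exists^1\bar v\,(\bar y_S\neq\bar v)$ is the Boolean negation of $\mathrm{tot}_E$. Write $\Phi$ using atoms, $\wedge$, $\neg$, $\forall u$ and $\forall S$. Translate $\tau$-atoms by themselves, and $\wedge$ and $\forall u$ as before. Put
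$$(S\bar t)^E:=(\bar y_S\neq\bar t\vee z_S=z'_S),\qquad(\neg\Phi)^E:=\Phi^E\to\mathrm{gap}_E,$$
$$(\forall S\,\Phi)^E:=\forall\bar w_S\big(\mathrm{dep}(\bar y_S;z_Sz'_S)\to(\mathrm{gap}_{E+S}\sqcup\Phi^{E+S})\big).$$
Lemma 2.8 holds for these three clauses by (C1), by (C2), and by the description of subteams in its $\exists S$ case, respectively. By (†), a nonempty $X$ then satisfies
$$\forall\bar w\big((\mathrm{dep}(\bar y;zz')\wedge\mathrm{link})\to(\mathrm{gap}\sqcup\Phi^E)\big)$$
iff all subsets of $X(\bar x)$ satisfy $\Phi$. For downward-closed $\Phi$, this is equivalent to $\Phi(X(\bar x))$. ∎

### 2.4 First-Order Properties

The upward and downward closures of a first-order property need not be first-order, so we need another decomposition. We use *Lyndon's interpolation theorem* [14]: if $\Theta\models\Theta'$ for first-order sentences, then there is a sentence $I$ with $\Theta\models I\models\Theta'$ such that each relation symbol other than equality occurring positively (negatively) in $I$ occurs positively (negatively) in both $\Theta$ and $\Theta'$. The following consequence may well be folklore.

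**Lemma 2.13.** A convex first-order sentence $\Phi(R)$ is equivalent to $\pi\wedge\nu$, where $\pi$ and $\nu$ are first-order and $R$ occurs only positively in $\pi$ and only negatively in $\nu$.

*Proof.* After conjoining $\exists u\exists v\,(u\neq v)$, we may assume that $\Phi$ is convex in one-element structures too. With fresh symbols $S$ and $T$, convexity says that
$$\Phi(S)\wedge S\subseteq R\ \models\ (\Phi(T)\wedge R\subseteq T)\to\Phi(R).$$
An interpolant $\pi$ contains neither $S$ nor $T$, and contains $R$ only positively. Its second entailment can be rewritten as
$$\Phi(T)\wedge R\subseteq T\ \models\ \pi\to\Phi(R).$$
An interpolant $\nu$ for this entailment does not contain $T$, and contains $R$ only negatively. We have $\pi\wedge\nu\models\Phi(R)$. Interpreting $S$ and $T$ as $R$ gives $\Phi(R)\models\pi\wedge\nu$. ∎

**Lemma 2.14.** For each first-order $\pi(R)$ in which $R$ occurs only positively, there is an upward-closed CE-formula $\pi^*(\bar x)$ such that $X\models\pi^*$ iff $X\neq\emptyset$ and $\pi(X(\bar x))$ holds.

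*Proof.* Write $\pi$ as $Q_1u_1\dots Q_mu_m\bigwedge_iC_i$, with at least one clause $C_i$, no negated $R$-atom, and $\bar u$ disjoint from $\bar x$. Obtain $C_i'$ from $C_i$ by replacing each $R\bar t$ with $\bar x=\bar t$. For nonempty $X$, the clause $C_i(\bar a)$ is true of $X(\bar x)$ iff $X[\bar a/\bar u]\models\blacklozenge C_i'$. So
$$Q_1^1u_1\dots Q_m^1u_m\bigwedge_i\blacklozenge C_i'$$
has the required meaning. This formula, and each of its subformulas outside the $C_i'$, is upward closed and false in $\emptyset$. By (1), we can write $\blacklozenge C_i'$ as ${\sim_C}\neg C_i'$, and each $\exists^1u$ as ${\sim_C}\forall^1u\,{\sim_C}$. ∎

**Theorem 2.15.** CE is expressively complete for $\mathbb C(\mathrm{FO})$.

*Proof.* The upper bound is given by Propositions 2.4 and 2.6. For the converse, write $\Phi\equiv\pi\wedge\nu$ as in Lemma 2.13. Since $R$ is positive in $\neg\nu$, the formula $\pi^*\wedge{\sim_C}(\neg\nu)^*$ agrees with $\Phi$ on nonempty teams. ∎

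## 3 Convex and Union-Closed Properties

In a union-closed setting we can keep the ordinary $\vee$ and $\exists$. Dependence atoms and implications are not union closed, so we use upward-closed operators in their place.

**Definition 3.1.** We add the following clauses.

- $X\models\mathrm{NE}$ iff $X\neq\emptyset$.
- $X\models\mathsf F\phi$ iff $\{s\}\models\phi$ for all $s\in X$.
- $X\models\blacklozenge_{\bar y;\bar z}\,\phi$ iff $X\models\blacklozenge(\mathrm{dep}(\bar y;\bar z)\wedge\phi)$.
- $X\models\phi\nrightarrow\psi$ iff some subteam of $X$ satisfies $\phi$ but not $\psi$.

The logic $\mathrm U_1$ is given by
$$\phi::=\alpha\mid\mathrm{NE}\mid\phi\wedge\phi\mid\phi\vee\phi\mid\exists x\,\phi\mid\forall x\,\phi\mid\forall^1x\,\phi\mid\mathsf F\phi\mid\blacklozenge_{\bar y;\bar z}\,\phi.$$
In $\mathrm U_0$ the tuple $\bar y$ must be empty. For $n\geq1$, the logic $\mathrm U_{n+1}$ has the rules of $\mathrm U_1$ and also forms $\phi\nrightarrow\psi$ when $\psi\in\mathrm U_n$. Finally, $\mathrm U_\omega=\bigcup_n\mathrm U_n$, in which $\nrightarrow$ is unrestricted.

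Here $\mathsf F$ is Hodges' flattening operator [9, 4]. The operator $\blacklozenge$, studied in first-order team semantics in [8], is the case of empty subscripts. Fact 2.3 extends to these logics with the same proof.

Let $m_\phi$ be the union of all teams over a given domain that satisfy $\phi$.

**Lemma 3.2.** Let $\phi$ and $\psi$ be convex and union closed.

(a) If some subteam of $X$ satisfies $\phi$, then $X\cap m_\phi\models\phi$.

(b) $X\models\phi\vee\psi$ iff $X\subseteq m_\phi\cup m_\psi$, $X\cap m_\phi\models\phi$ and $X\cap m_\psi\models\psi$.

(c) $X\models\exists x\,\phi$ iff each $s\in X$ has some $s[a/x]\in m_\phi$, and $X[M/x]\cap m_\phi\models\phi$.

(d) $X\models\blacklozenge_{;\bar z}\,\phi$ iff for some $\bar a$, the team $\{s\in X:s(\bar z)=\bar a\}\cap m_\phi$ is nonempty and satisfies $\phi$.

*Proof.* In (a), $m_\phi\models\phi$ by union closure, and $X\cap m_\phi$ lies between the given subteam and $m_\phi$. In (b)–(d), the left-to-right directions follow from (a). For the converses, the displayed teams are witnesses; in (c), take $F(s)=\{a:s[a/x]\in m_\phi\}$. ∎

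**Proposition 3.3.** All formulas of $\mathrm U_\omega$ are convex and union closed.

*Proof.* By induction. Classical formulas and $\mathsf F\phi$ are flat. The formulas $\mathrm{NE}$, $\blacklozenge_{\bar y;\bar z}\,\phi$ and $\phi\nrightarrow\psi$ are upward closed. Both properties are preserved by $\wedge$, and also by $\forall$ and $\forall^1$, since $X\mapsto X[M/x]$ and $X\mapsto X[a/x]$ commute with unions. By Lemma 3.2(a), the condition $X\cap m_\phi\models\phi$ is upward closed in $X$. So (b) and (c) present $\phi\vee\psi$ and $\exists x\,\phi$ as conjunctions of flat and upward-closed conditions. ∎

At the first-order level we need to know that the largest team is definable.

**Lemma 3.4.** Let the first-order sentence $\Phi(R)$ define a convex union-closed property $\mathcal P$. There is a first-order $\tau$-formula $\beta(\bar x)$ that defines $\bigcup\mathcal P_M$ whenever $\mathcal P_M\neq\emptyset$. Moreover, for some first-order $\rho$ in which $R$ occurs only positively,
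$$\Phi\equiv\rho\wedge\forall\bar x\,(R\bar x\to\beta).$$

*Proof.* As in Lemma 2.13, we may assume that $\Phi$ fails in one-element structures. If $S,T\in\mathcal P_M$ and $\bar c\in S$, then $T\cup\{\bar c\}$ lies between $T$ and $S\cup T$. Hence, with fresh constants $\bar c$,
$$\Phi(S)\wedge S\bar c\ \models\ \Phi(T)\to\Phi(T\cup\{\bar c\}).$$
Let $\beta(\bar c)$ be an interpolant. It contains neither $S$ nor $T$. Its first entailment gives $\bigcup\mathcal P_M\subseteq\beta^M$. If $\mathcal P_M\neq\emptyset$, its second entailment gives the reverse inclusion.

Take $\pi$ and $\nu$ from Lemma 2.13, and put $\rho:=\pi\wedge\Phi(\beta)$. If $\Phi(A)$ holds, then $A\subseteq\beta^M$, and $\beta^M\in\mathcal P_M$ by union closure. So the right-hand side holds of $A$. Conversely, $\Phi(\beta)$ implies $\nu(\beta)$, and hence $\nu(A)$ for every $A\subseteq\beta^M$. Together with $\pi(A)$, this gives $\Phi(A)$. ∎

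**Proposition 3.5.** For $0\leq n\leq\omega$, formulas of $\mathrm U_n$ express $\Sigma^1_n$-definable properties.

*Proof.* For $n\geq1$, transcribe the clauses as in Proposition 2.6. The operator $\mathsf F$ costs only first-order quantifiers. The formula $\phi\nrightarrow\psi$ becomes $\exists S(S\subseteq R\wedge\Phi(S)\wedge\neg\Psi(S))$, with $\Psi$ at a lower level.

For $n=0$, only $\vee$, $\exists$ and $\blacklozenge_{;\bar z}$ need an argument. By induction and Proposition 3.3, their arguments express members of $\mathbb{CU}(\mathrm{FO})$. Replace $m_\phi$ and $m_\psi$ in Lemma 3.2(b)–(d) by the formulas from Lemma 3.4. The resulting conditions are first-order, and they are correct in structures where each argument is satisfied by some team. If an argument is satisfied by no team, both sides are false whatever replaces $m_\phi$ and $m_\psi$. ∎

**Theorem 3.6.** For $0\leq n\leq\omega$, the logic $\mathrm U_n$ is expressively complete for $\mathbb{CU}(\Sigma^1_n)$.

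*Proof.* The upper bounds are Propositions 3.3 and 3.5. Let $\Phi\in\Sigma^1_n$ define a convex union-closed property $\mathcal P$.

*Case $n=0$.* Take $\rho$ and $\beta$ from Lemma 3.4. If $\psi$ is upward closed and false in $\emptyset$, then $\exists^1u\,\psi\equiv\forall u\,\blacklozenge_{;u}\,\psi$. So the formula $\rho^*$ of Lemma 2.14 can be written in $\mathrm U_0$. In negation normal form, $\beta$ is a formula of $\mathrm U_0$, and it holds in a team iff it holds classically at each member [16]. Hence $\rho^*\wedge\beta$ agrees with $\Phi$ on nonempty teams.

*Case $n\geq1$.* Change the negation clause of Section 2.3 to
$$(\neg\Phi)^E:=\mathrm{tot}_E\nrightarrow\Phi^E.$$
Lemma 2.8 still holds, by (C2), and so does Lemma 2.9. Dependence atoms occur in $\mathrm{up}_\Phi$ only in the pattern $\blacklozenge(\mathrm{dep}\wedge\cdots)$, so now $\mathrm{up}_\Phi\in\mathrm U_n$.

The sentence $\Psi(R):=\exists T\exists\bar u\,(R\bar u\wedge T\bar u\wedge\Phi(T))$ is also $\Sigma^1_n$. By Lemma 2.9, $\{s\}\models\mathrm{up}_\Psi$ iff $s(\bar x)\in\bigcup\mathcal P_M$. So a nonempty $X$ satisfies $\mathrm{up}_\Phi\wedge\mathsf F\,\mathrm{up}_\Psi$ iff
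$$A\subseteq X(\bar x)\subseteq\bigcup\mathcal P_M\quad\text{for some }A\in\mathcal P_M.$$
By union closure and convexity, this holds iff $X(\bar x)\in\mathcal P_M$. ∎

## 4 Contexts and Uniform Definability

Expressive completeness does not say which *connectives* a logic can define. We now answer that question for CI and for $\mathrm{CD}(\dot\sqcup)$, the extension of CD by the downjunction.

### 4.1 Set-Up

**Definition 4.1.** A *context* is a formula that may contain additional primitives $\mathsf P\bar v$, where $\mathsf P$ is a $k$-ary *placeholder* and $\bar v$ is a $k$-tuple of distinct variables. Each placeholder is interpreted by a convex family $\mathcal P\subseteq\wp(M^k)$, and $X\models\mathsf P\bar v$ iff $X(\bar v)\in\mathcal P$.

A context $\theta(\bar x)$ thus defines an *operator*, which sends a structure and a tuple of convex families to the family $\|\theta\|$. An operator *preserves convexity* if all its values are convex.

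By locality, interpreting $\mathsf P$ by $\|\phi\|_M$ has the same effect as replacing each $\mathsf P\bar v$ by $\phi(\bar v)$. So a context for an operator is a uniform definition in the sense of [2], for arguments with a fixed number of free variables.

On the classical side, let $\mathrm{SO}[\mathsf P]$ be SO with atoms $\mathsf P(S)$, for any placeholders, meaning $S\in\mathcal P$. Let $\mathrm{ESO}[\mathsf P]$ be generated from these atoms and first-order formulas by $\wedge$, $\vee$, $\forall u$, $\exists u$ and $\exists S$. A sentence $\Phi(R)$ of either language defines an operator in the evident way.

### 4.2 Functional Completeness

**Lemma 4.2.** The translation $\Phi\mapsto\Phi^E$ extends to translations of $\mathrm{SO}[\mathsf P]$ into contexts of CI, and of $\mathrm{ESO}[\mathsf P]$ into contexts of $\mathrm{CD}(\dot\sqcup)$, for which Lemma 2.8 holds.

*Proof.* In CI, disjunction is handled through $\neg$ and $\wedge$. In $\mathrm{CD}(\dot\sqcup)$, put
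$$(\Phi\vee\Psi)^E:=(\mathrm{code}_E\wedge\Phi^E)\mathbin{\dot\sqcup}(\mathrm{code}_E\wedge\Psi^E).$$
This is correct by (C2).

It remains to translate $\mathsf P(S)$. Let $Y$ code $g$, put $A=g(S)$, and drop the subscript $S$. As $Z$ ranges over the subteams of $Y$ satisfying $z=z'$, the relation $Z(\bar y)$ ranges over all subsets of $A$. Hence each of the following statements holds iff $Y$ satisfies the context beside it.

| | Statement | Context |
|---|---|---|
| $\Gamma_1$ | $A$ includes a nonempty member of $\mathcal P$ | $\blacklozenge(z=z'\wedge\mathsf P\bar y)$ |
| $\Gamma_2$ | $\emptyset\in\mathcal P$ | $\bot\to\mathsf P\bar y$, or $(\bot\wedge\mathsf P\bar y)\mathbin{\dot\vee}\top$ |
| $\Gamma_3$ | $A$ is included in a member of $\mathcal P$ | $(z\neq z')\mathbin{\dot\vee}\mathsf P\bar y$ |
| $\Gamma_4$ | every subset of $A$ that includes a nonempty member of $\mathcal P$ is in $\mathcal P$ | $(z=z'\wedge\blacklozenge\mathsf P\bar y)\to\mathsf P\bar y$ |

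For $\Gamma_3$, any team witnessing the right disjunct contains all $s\in Y$ with $s(z)=s(z')$. Conversely, if $A\subseteq B\in\mathcal P$, take the team of all $s$ with $s(\bar y)\in B$.

Since $\mathcal P$ is convex,
$$A\in\mathcal P\iff\Gamma_3\wedge(\Gamma_1\vee\Gamma_2)\iff(\Gamma_1\wedge\Gamma_4)\vee(\Gamma_2\wedge A=\emptyset).$$
Treat the $\Gamma_i$ as atoms with the translations in the table. Then translate the middle expression in $\mathrm{CD}(\dot\sqcup)$, and the last one in CI. ∎

**Theorem 4.3.** Every context of CI defines a convexity-preserving operator that is definable in $\mathrm{SO}[\mathsf P]$. Conversely, every such operator agrees on nonempty teams with one defined by a context of CI. The same holds for $\mathrm{CD}(\dot\sqcup)$ and $\mathrm{ESO}[\mathsf P]$.

*Proof.* The primitives $\mathsf P\bar v$ are convex, and they are transcribed by $\exists S\,(S=X(\bar v)\wedge\mathsf P(S))$. So the inductions of Propositions 2.4 and 2.6 give the first claim.

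For the converse, Lemmas 2.9 and 2.10 use only Lemma 2.8, so by Lemma 4.2 they hold with placeholders. If $\Phi(R)$ defines a convexity-preserving operator, then each of its values is convex. The formulas constructed in the proof of Theorem 2.11 are therefore the required contexts. ∎

For example, on nonempty teams CI uniformly defines $\dot\vee$, $\dot\sqcup$, $\dot\exists$ and $\sim_C$. The downjunction cannot be dropped from the ESO statement. Every operator of CD returns the empty family when one of its arguments is the empty family, whereas $\dot\sqcup$ need not.

### 4.3 The Propositional Case

Problem 4 of [2] asks whether $\dot\vee$ is uniformly definable in either of the propositional logics $\mathrm{PL}_\to(\blacklozenge)$ and $\mathrm{PL}_\to(\dot\sqcup,\blacklozenge)$. These are built from propositional letters and $\bot$ by $\wedge$, $\to$ and the displayed operators. In contrast with Theorem 4.3, it is not. As suggested in [2], the argument is in the spirit of Ciardelli and Barbero [3].

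**Proposition 4.4.** There is no context $\theta$ of $\mathrm{PL}_\to(\dot\sqcup,\blacklozenge)$ such that $\theta[\phi,\phi]$ and $\phi\mathbin{\dot\vee}\phi$ agree on nonempty teams for all $\phi\in\mathrm{PL}_\to(\blacklozenge)$.

*Proof.* Let $\mathsf Q$ be the set of letters in $\theta$, and work with valuations of $\mathsf Q\cup\{p,q\}$, where $p$ and $q$ are new. Let $B$ consist of the four extensions of one fixed valuation of $\mathsf Q$. The property $\{t\subseteq B:|t|\leq1\}$ is convex. By [2], $\mathrm{PL}_\to(\blacklozenge)$ expresses every convex property over finitely many letters, so some $\phi$ expresses this one.

Write $t\approx t'$ if $t\setminus B=t'\setminus B$ and $\min(|t\cap B|,2)=\min(|t'\cap B|,2)$. The formulas $\phi$ and $\bot$, and the letters in $\mathsf Q$, are invariant under $\approx$.

Suppose $t\approx t'$. A subteam $r$ of $t$ is $\approx$-equivalent to a subteam of $t'$: keep $r\setminus B$ and add $\min(|r\cap B|,2)$ members of $t'\cap B$. A superteam $r$ of $t$ is $\approx$-equivalent to a superteam of $t'$. Indeed, if $|r\cap B|\geq2$, take $r\cup B$. Otherwise keep $r\setminus B$ and enlarge $t'\cap B$ to size $|r\cap B|$.

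It follows that $\wedge$, $\to$, $\blacklozenge$ and $\dot\sqcup$ preserve invariance, so $\theta[\phi,\phi]$ is invariant. But $\phi\mathbin{\dot\vee}\phi$ holds in each two-element subset $t$ of $B$ and fails in $B$, although $t\approx B$. ∎

## 5 Conclusion

We have given team logics for the convex and the convex union-closed fragments of FO, of each $\Sigma^1_n$, and of SO. For two convex logics we have also characterized the definable operators. Three questions remain open here.

*Problem 1: Finite structures.* Theorem 2.15 rests on Lyndon's theorem, which fails over finite structures [1]. Is there an effective syntax for the first-order properties that are convex in the finite?

*Problem 2: Universal levels.* Our proofs use closure under existential relation quantifiers. Is there a natural logic for the convex $\Pi^1_n$ properties?

*Problem 3: Propositional contexts.* Proposition 4.4 shows that Theorem 4.3 does not transfer to the two propositional logics it concerns. Which operators do their contexts define?

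## Appendix A The Empty Team

None of our logics expresses exactly the property "$X\neq\emptyset$ or $|M|\geq3$", although it is first-order, convex and union closed. This follows from two easy inductions. In CE, CI and $\mathrm U_\omega$, the truth value of a formula in the empty team does not depend on the structure. In $\mathrm{CD}_n$, each formula is either downward closed in every structure or false in the empty team in every structure.

One connective closes this gap at all levels. For $X$ with domain $V$, let
$$X\models\phi\oplus\psi\iff X\models\phi\ \text{ or }\ M^V\models\psi.$$

**Theorem A.1.** With $\oplus$ added, Theorems 2.11, 2.15, 3.6 and 4.3 hold on all teams, including the empty one.

*Proof.* In each structure, $\phi\oplus\psi$ is equivalent to $\phi$ or to $\top$. So $\oplus$ preserves convexity and union closure. It also preserves locality and definability at each level, and the upper bounds persist.

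For the converse, let $\Phi$ define $\mathcal P$. Each of our proofs produced a formula $\upsilon\wedge\delta$ that agrees with $\Phi$ on nonempty teams, where $\upsilon$ is $\mathrm{up}_\Phi$, $\pi^*$ or $\rho^*$. In each case $\upsilon$ is false in $\emptyset$. In each case, if $\emptyset\in\mathcal P_M$, then $\upsilon$ holds in all nonempty teams and $\delta$ holds in $\emptyset$.

The sentence $\Phi(\emptyset)$ does not mention $R$, so the property it defines is convex and union closed. By the relevant theorem, some $\sigma$ agrees with it on nonempty teams. Consider $(\upsilon\oplus\sigma)\wedge\delta$. If $\emptyset\notin\mathcal P_M$, it is equivalent in $M$ to $\upsilon\wedge\delta$, which fails in $\emptyset$. If $\emptyset\in\mathcal P_M$, it is equivalent in $M$ to $\delta$, which holds in $\emptyset$ and agrees with $\upsilon\wedge\delta$ on all other teams. So it expresses exactly $\mathcal P$. ∎

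## References

[1] M. Ajtai and Y. Gurevich, Monotone versus positive, *J. ACM* 34 (1987).

[2] A. Anttila and S. B. Knudstorp, Convex team logics, arXiv:2503.21850.

[3] I. Ciardelli and F. Barbero, Undefinability in inquisitive logic with tensor, *Proc. LORI 2019*.

[4] A. Durand, J. Kontinen, W. Mérian and J. Väänänen, The flattening operator in team-based logics, arXiv:2505.21149.

[5] F. Engström and J. Kontinen, Intuitionistic implication in elementary team logics, arXiv:2609.15216.

[6] P. Galliani, Inclusion and exclusion dependencies in team semantics, *Ann. Pure Appl. Logic* 163 (2012).

[7] P. Galliani, Upwards closed dependencies in team semantics, arXiv:1305.4288.

[8] P. Galliani, Safe dependency atoms and possibility operators in team semantics, arXiv:1808.00710.

[9] W. Hodges, Compositional semantics for a language of imperfect information, *Logic J. IGPL* 5 (1997).

[10] M. Hoelzel and R. Wilke, On the union closed fragment of existential second-order logic and logics with team semantics, *Log. Methods Comput. Sci.* 17(3) (2021).

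[11] J. Kontinen and I. Ciardelli, On the expressive power of inquisitive team logic and inquisitive first-order logic, arXiv:2603.08646.

[12] J. Kontinen and J. Väänänen, On definability in dependence logic, *J. Logic Lang. Inform.* 18 (2009).

[13] J. Kontinen and F. Yang, Complete logics for elementary team properties, *J. Symb. Log.* 88 (2023).

[14] R. C. Lyndon, An interpolation theorem in the predicate calculus, *Pacific J. Math.* 9 (1959).

[15] M. Tritschler, Team logics with function atoms: a unified approach, talk at TbiLLC 2025.

[16] J. Väänänen, *Dependence Logic*, Cambridge University Press, 2007.

[17] F. Yang, Expressing second-order sentences in intuitionistic dependence logic, *Studia Logica* 101 (2013).
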